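\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp rates in the averaging principle for fast-slow systems driven by mixed fractional Brownian rough path}
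\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strong rate of averaging for a fast-slow system whose slow component is driven by fractional Brownian motion with Hurst index $H\in(1/4,1)$ and whose fast component is a dissipative It\^o diffusion. In every $L^p$, the order is $\min\{1/2,H\}$ for Lipschitz coefficients and $\min\{1/2,(1+\gamma)H\}$ for $C^{1,\gamma}$ coefficients. If the fast noise is uniformly elliptic, Lipschitz coefficients already give the order $1/2$. None of these exponents can be improved. We also prove a central limit theorem for the error.
\end{abstract}

\section{Introduction}
On a complete probability space $(\Omega,\mathcal F,P)$, let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst index $H\in(\frac14,1)$ and $\mathbf B$ its canonical geometric rough path lift. Let $W$ be an independent $d'$-dimensional Brownian motion (Bm). The $\sigma$-field $\cG_t$ is generated by the whole path $B$ and by $W$ up to time $t$. Fix $T>0$, and write $\|\cdot\|_\infty$ and $\|\cdot\|_\alpha$ for the supremum norm and the $\alpha$-H\"older seminorm on $[0,T]$.

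For $\ep\in(0,1]$ we consider the system in $\R^m\times\R^n$
\begin{equation}\label{sys}
\begin{cases}
\dd X^\ep_t=f(X^\ep_t,Y^\ep_t)\dd t+\sigma(X^\ep_t)\dd\mathbf B_t,\\[2pt]
\dd Y^\ep_t=\ep^{-1}g(X^\ep_t,Y^\ep_t)\dd t+\ep^{-1/2}h(X^\ep_t,Y^\ep_t)\dd W_t,
\end{cases}
\end{equation}
with deterministic initial value $(X_0,Y_0)$. The first line is a rough differential equation (RDE) and the second is an It\^o equation. Our standing assumptions are:
\begin{itemize}
\item (A1) $f,g,h$ are globally Lipschitz, $h$ is bounded, and $\sigma\in C_b^{\lfloor 1/H\rfloor+2}$.
\item (A2) There is $\beta>0$ such that, for all $\xi,y,y'$,
\[
2\langle y-y',g(\xi,y)-g(\xi,y')\rangle+|h(\xi,y)-h(\xi,y')|^2\le-\beta|y-y'|^2 .
\]
\end{itemize}
The frozen equation $\dd Y_u=g(\xi,Y_u)\dd u+h(\xi,Y_u)\dd W_u$ then has a unique invariant law $\mu^\xi$ and a stationary solution $(Y^\xi_u)_{u\in\R}$. The averaged RDE is
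\begin{equation}\label{avg}
\dd\bar X_t=\bar f(\bar X_t)\dd t+\sigma(\bar X_t)\dd\mathbf B_t,\quad \bar X_0=X_0,\qquad \bar f(\xi)=\int f(\xi,y)\,\mu^\xi(\mathrm dy).
\end{equation}

We briefly review what is known. Stochastic averaging goes back to Khasminskii \cite{Kh}. When the slow noise is Brownian, the optimal strong order $1/2$ and the Gaussian fluctuations are well understood; see \cite{Liu,RX}. For $H>\frac12$, Hairer and Li \cite{HL} proved convergence in probability, allowing $\sigma$ to depend on the fast variable. Still for $H>\frac12$, and with uniformly elliptic fast noise, He, Mao, Sun and Xie \cite{HMSX} recently obtained the strong order $1/2$, and Yang and Xu \cite{YX} a central limit theorem.

The rough case was first treated by Pei, Inahama and Xu \cite{PIX}, who proved $\E\|X^\ep-\bar X\|_\infty\to0$ for $H\in(\frac13,\frac12]$. Their hypotheses (H1)--(H4) imply (A1) and (A2), our $g$ being their It\^o drift $\tilde g$, and also require $f\in C^1_b$ and $h\in C^4_b$. Inahama extended the result to general random rough paths \cite{In1} and to H\"older exponents above $\frac14$ \cite{In2}. Li, Li, Pei and Xu \cite{LLPX} treated rough stochastic differential equations with a linear rough term. These three works allow noises or coefficients that we do not. As far as we know, neither a sharp rate nor a central limit theorem for \eqref{sys} has been obtained for any $H<\frac12$.

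In this range the rate turns out to depend on the coefficients. We use two alternative conditions.
\begin{itemize}
\item (R$_\gamma$), for $\gamma\in(0,1]$: $f,g,h$ have globally $\gamma$-H\"older continuous gradients. Condition (R$_0$) imposes nothing.
\item (E) $hh^{\rm T}$ is uniformly positive definite.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Let $\frac14<H<1$ and assume {\rm(A1)} and {\rm(A2)}. Put
\[
\rho=\min\{\tfrac12,(1+\gamma)H\}\ \text{ under {\rm(R$_\gamma$)}, }\gamma\in[0,1],\qquad\text{or}\qquad \rho=\tfrac12\ \text{ under {\rm(E)}}.
\]
For all $p\ge1$ and $0<\alpha<\min\{H,\frac12\}$ there is a constant $K$ such that
\[
\E\big[(\|X^\ep-\bar X\|_\infty+\|X^\ep-\bar X\|_\alpha)^p\big]^{1/p}\le K\ep^\rho,\qquad \ep\in(0,1].
\]
\end{theorem}

In particular, the order is $1/2$ for every $H>\frac14$ under either (R$_1$) or (E). The next theorem identifies the leading term of the error. Set
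\[
\Sigma(\xi)=\int_\R\Cov\big(f(\xi,Y^\xi_0),f(\xi,Y^\xi_u)\big)\dd u\in\R^{m\times m}.
\]

\begin{theorem}\label{clt}
Let $\frac14<H<1$. Assume {\rm(A1)}, {\rm(A2)}, and either {\rm(E)} or {\rm(R$_\gamma$)} with $(1+\gamma)H>\frac12$. Assume also $\bar f\in C^1$, which is automatic under {\rm(R$_\gamma$)} with $\gamma>0$. Then, conditionally on almost every realization of $B$, the process $\ep^{-1/2}(X^\ep-\bar X)$ converges in law in $C([0,T];\R^m)$ to
\[
U_t=J_t\int_0^tJ_s^{-1}\Sigma(\bar X_s)^{1/2}\dd\tilde W_s .
\]
Here $J_t=\partial\bar X_t/\partial X_0$, and $\tilde W$ is an $m$-dimensional Bm independent of $B$. Moreover, $\ep^{-p/2}\,\E\|X^\ep-\bar X\|_\infty^p\to\E\|U\|_\infty^p$ for all $p\ge1$, and this limit is positive if $\Sigma(X_0)\ne0$.
\end{theorem}

The exponent $(1+\gamma)H$ is attained as well. The examples have additive noise, so they make sense for every $H$.

\begin{theorem}\label{sharp}
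Let $H\in(0,1)$, $m=n=d=d'=1$ and $\sigma\equiv1$.
\begin{enumerate}
\item For each $\gamma\in[0,1]$ there is a system satisfying {\rm(A1)}, {\rm(A2)} and {\rm(R$_\gamma$)} such that $\E[X^\ep_T-\bar X_T]\ge K^{-1}\ep^{(1+\gamma)H}$ for small $\ep$. For $\gamma=1$ its coefficients are smooth.
\item There is a system satisfying {\rm(H1)--(H4)} of \cite{PIX} such that $\E[X^\ep_T-\bar X_T]\ge K^{-1}\ep^H/|\log\ep|$ for small $\ep$.
\end{enumerate}
\end{theorem}

\begin{remark}
The scalar coefficients $f=\sin y$, $g=-y$, $h=1$ satisfy (E) and every (R$_\gamma$), and $\Sigma=\int_\R e^{-1/2}\sinh(e^{-|u|}/2)\dd u>0$. Hence Theorems \ref{clt} and \ref{sharp} show that $\rho$ is optimal in every case of Theorem \ref{main}. Under exactly the hypotheses of \cite{PIX}, the best exponent is $H$. For $H<\frac14$, the order $1/2$ can fail even with smooth coefficients. For $H>\frac12$, Theorem \ref{main} dispenses with the ellipticity assumed in \cite{HMSX}, but asks more of $\sigma$.
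\end{remark}

The proof compares $Y^\ep$ with the fast process driven by $\bar X$, which is a Markov process once $B$ is fixed. The error then consists of a fluctuation of size $\sqrt\ep$ and a bias. The bias arises because the fast process remembers a time window of length $\ep$, during which the slow path moves by $\ep^H$. We show that the part of the bias which is linear in this displacement almost cancels after integration in time. The main borrowed tools are the flow decomposition of RDEs with drift \cite{RS}, the greedy partition of Cass, Litterer and Lyons \cite{CLL}, and the dyadic argument familiar from Young integration.

Section \ref{s2} collects facts on the slow and fast equations. Section \ref{s3} studies how the fast component responds to the slow path. Theorem \ref{main} is proved in Section \ref{s4}, and Theorems \ref{clt} and \ref{sharp} in Section \ref{s5}.

Below, $K$ is a deterministic constant, independent of $\ep$, whose value may change at each occurrence. For $M\ge0$, $K_M$ denotes a quantity of the form $K(1+M)^K$. We write $P^W$, $\E^W$ and $L^p_W$ when $B$ is held fixed.

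\section{Preliminaries}\label{s2}
\subsection{Flows of rough differential equations}
Fix $q\in(1/H,\lfloor1/H\rfloor+1)$ close to $1/H$, and let $w_0(s,t)$ be the homogeneous $q$-variation norm of $\mathbf B$ on $[s,t]$. Put $\tau_0=0$ and $\tau_{i+1}=\sup\{t\in[\tau_i,T]:w_0(\tau_i,t)\le1\}$, and let $N$ be the first index with $\tau_N=T$. Set
\[
w(s,t)=w_0(s,t)+(t-s)^H,
\]
and extend $w$ to negative times by $w(s,t)=w(s\vee0,t\vee0)$. For all $p\ge1$ and $\alpha<H$,
\begin{equation}\label{gauss}
\|w(s,t)\|_{L^p}\le K(t-s)^H,\qquad \sup_{0\le s<t\le T}\frac{w(s,t)}{(t-s)^\alpha}\in L^p,\qquad \E e^{pN}<\infty .
\end{equation}
The first two facts follow from scaling, stationarity of increments and the Gaussian tails of rough path norms \cite[Chapter 15]{FV}. For $H\le\frac12$, the third follows from \cite{CLL}, which gives $P(N>k)\le K\exp(-k^a/K)$ for some $a>1$. For $H>\frac12$ it follows from Fernique's theorem, since $N\le1+w_0(0,T)^q$ and $q<2$. We write $\Lambda$ for any random variable of the form $Ke^{KN}$. It has moments of all orders.

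Let $\phi_{st}$ be the flow of $\dd x=\sigma(x)\dd\mathbf B$. By \cite[Theorems 10.14 and 10.26, Section 11.2]{FV}, it consists of $C^2$-diffeomorphisms, and $\phi_{st}(z)$ and its first two derivatives in $z$ are continuous in $(t,z)$. Moreover, whenever $w_0(s,t)\le1$,
\begin{equation}\label{flow}
|\phi_{st}(z)-z|+|\nabla\phi_{st}(z)-I|\le Kw_0(s,t),\qquad |(\nabla\phi_{st}(z))^{-1}|+|\nabla^2\phi_{st}(z)|\le K .
\end{equation}
Write $A_{st}(z)=(\nabla\phi_{st}(z))^{-1}$. For a continuous path $b$, the solution of $\dd X_t=b_t\dd t+\sigma(X_t)\dd\mathbf B_t$ is characterized by the flow decomposition (see \cite{RS})
\begin{equation}\label{dec}
X_t=\phi_{st}(Z_t),\qquad Z_t=X_s+\int_s^tA_{sr}(Z_r)b_r\dd r,\qquad t\ge s,
\end{equation}
in which the base point $s$ is arbitrary. With $s=0$ and $B$ fixed, this turns \eqref{sys} into an It\^o equation with locally Lipschitz coefficients of linear growth. So \eqref{sys} has a unique global $(\cG_t)$-adapted solution. In the setting of \cite{PIX} it is the solution considered there, by \cite[Theorem 3.4]{PIX}.

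Cutting $[s,t]$ at the points $\tau_i$ and applying \eqref{flow} and \eqref{dec} to each piece gives
\[
|X_t-X_s|\le KN\min\{1,w_0(s,t)\}+K\int_s^t|b_r|\dd r .
\]
The function $\bar f$ is Lipschitz by \eqref{Glip} below. Hence \eqref{avg} is well posed, and Gronwall's lemma yields
\begin{equation}\label{xbar}
\|\bar X\|_\infty\le KN,\qquad|\bar X_t-\bar X_s|\le KNw(s,t).
\end{equation}

\subsection{The fast equation with a prescribed input}
Put $c=\beta/4$. By (A1), (A2) and Young's inequality,
\begin{equation}\label{diss}
2\langle y-y',g(\xi,y)-g(\xi',y')\rangle+|h(\xi,y)-h(\xi',y')|^2\le-2c|y-y'|^2+K|\xi-\xi'|^2
\end{equation}
and
\begin{equation}\label{lyap}
2\langle y,g(\xi,y)\rangle\le-2c|y|^2+K(1+|\xi|^2).
\end{equation}
Extend $W$ to a two-sided Bm and consider, for an adapted input $x$,
\begin{equation}\label{fast}
\dd Y_u=g(x_u,Y_u)\dd u+h(x_u,Y_u)\dd W_u .
\end{equation}
Let $Y,Y'$ be solutions with inputs $x,x'$. It\^o's formula and the boundedness of $h$ give, for $s\le u$ and $p\ge2$,
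\begin{align}
\|Y_u-Y'_u\|_{L^2}^2&\le e^{-2c(u-s)}\|Y_s-Y'_s\|_{L^2}^2+K\int_s^ue^{-2c(u-r)}\|x_r-x'_r\|_{L^2}^2\dd r,\label{contr}\\
\|Y_u\|_{L^p}&\le K\Big(1+\|Y_s\|_{L^p}+\sup_{s\le r\le u}\|x_r\|_{L^p}\Big).\label{mom}
\end{align}

Let $x\in C_b((-\infty,0];\R^m)$ be deterministic. By \eqref{contr} and \eqref{mom}, the solutions started from $0$ at time $-k$ converge, as $k\to\infty$, to the unique $L^2$-bounded solution $Y^x$ on $(-\infty,0]$. Define
\[
G(x)=\E f(x_0,Y^x_0).
\]
We identify points with constant paths, so that $G(\xi)=\bar f(\xi)$. Fix $\theta\in(0,\frac12]$ with $(2-2\theta)H>\frac12$, which is possible because $H>\frac14$. For paths with values in any normed space put
\[
\|v\|_*=\sup_{u\le0}e^{\kappa u}|v_u|,\qquad \kappa=c\theta/4 .
\]
Then \eqref{contr} implies
\begin{equation}\label{Glip}
\|Y^x_u-Y^{x'}_u\|_{L^2}\le Ke^{\kappa|u|}\|x-x'\|_*,\qquad|G(x)-G(x')|\le K\|x-x'\|_* .
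\end{equation}

A continuous path $X$ on $[0,T]$ is extended by $X_0$ to negative times. Its history on the fast scale is $X^{[t]}_u=X_{t+\ep u}$, $u\le0$. The second equation of \eqref{sys}, with $X$ in place of $X^\ep$, will be called the \emph{fast equation along $X$}. It is a time change of \eqref{fast}. For deterministic $X$, its transition operators $P^X_{st}$ therefore satisfy
\begin{equation}\label{mix}
\begin{gathered}
\Lip(P^X_{st}\varphi)\le e^{-c(t-s)/\ep}\Lip(\varphi),\\
\big|P^X_{st}[f(X_t,\cdot)](y)-G(X^{[t]})\big|\le Ke^{-c(t-s)/\ep}(1+|y|+\|X\|_\infty).
\end{gathered}
\end{equation}

\section{Response of the fast component to the slow path}\label{s3}
We now expand $G$ around constant paths. One definition covers both (R$_\gamma$) and (E).

\begin{definition}\label{def}
We say that $G$ has an \emph{expansion of order $\eta$} if there are exponents $\nu\in(0,1]$ and $\lambda\in[0,1]$ with $\nu+\lambda=\eta$, a Banach space $\cV$, a map $\iota:\R^m\to\cV$ and linear maps $\ell_\xi:C_b((-\infty,0];\cV)\to\R^m$ such that, whenever $|\xi|,|\xi'|,\sup_u|x_u|\le M$,
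\begin{gather*}
|\iota(\xi)-\iota(\xi')|_\cV\le K_M|\xi-\xi'|^\nu,\qquad|\ell_\xi v|\le K_M\|v\|_*,\\
|\ell_\xi v-\ell_{\xi'}v|\le K_M|\xi-\xi'|^\lambda\|v\|_*,\\
\big|G(x)-\bar f(x_0)-\ell_{x_0}\big(\iota(x)-\iota(x_0)\big)\big|\le K_M\|x-x_0\|_*^\eta .
\end{gather*}
\end{definition}

\begin{proposition}\label{smooth}
Under {\rm(A1)}, {\rm(A2)} and {\rm(R$_\gamma$)}, $G$ has an expansion of order $1+\gamma$. If $\gamma>0$, then $\bar f\in C^1$.
\end{proposition}
\para{Proof:} Take $\cV=\R^m$, $\iota={\rm id}$, $\nu=1$ and $\lambda=\gamma$. For $\gamma=0$, take $\ell_\xi=0$ and use \eqref{Glip}.

Let $\gamma>0$. Fix bounded continuous paths $x,v$, and let $a_u,b_u$ be the full gradients of $g,h$ at $(x_u,Y^x_u)$. The infinitesimal form of \eqref{diss} is
\[
2\langle y,a_u(\xi,y)\rangle+|b_u(\xi,y)|^2\le-2c|y|^2+K|\xi|^2 .
\]
As for \eqref{fast}, it follows that $\dd V_u=a_u(v_u,V_u)\dd u+b_u(v_u,V_u)\dd W_u$ has a unique $L^2$-bounded solution on $(-\infty,0]$. It is linear in $v$, and $\|V_0\|_{L^2}\le K\|v\|_*$. Set
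\[
G'(x)v=\E[\nabla f(x_0,Y^x_0)(v_0,V_0)],
\]
so that $|G'(x)v|\le K\|v\|_*$.

Let $D=Y^{x+v}-Y^x$ and $\Delta=D-V$. Then
\[
\dd\Delta_u=(a_u(0,\Delta_u)+r^1_u)\dd u+(b_u(0,\Delta_u)+r^2_u)\dd W_u,\qquad|r^1|+|r^2|\le K(|v|+|D|)^{1+\gamma}.
\]
Since (A2) controls $D$ only in $L^2$, we estimate $\Delta$ in $L^1$. On $I_k=[-k-1,-k]$, the usual Lipschitz estimate and \eqref{Glip} give $\E\sup_{I_k}|D|^2\le Ke^{2\kappa k}\|v\|_*^2$. On this interval write $\Delta=\Delta'+\Delta''$, where $\Delta'$ solves the homogeneous equation with initial value $\Delta_{-k-1}$. Conditionally on the past, $\Delta'$ contracts in $L^2$, so $\E|\Delta'_{-k}|\le e^{-c}\E|\Delta_{-k-1}|$. The process $\Delta''$ starts from zero. Davis's inequality, applied on finitely many short subintervals, gives $\E\sup_{I_k}|\Delta''|\le K\E\sup_{I_k}(|r^1|+|r^2|)$. Therefore
\[
\E|\Delta_{-k}|\le e^{-c}\E|\Delta_{-k-1}|+Ke^{2\kappa k}\|v\|_*^{1+\gamma}.
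\]
As $2\kappa<c$ and $\Delta$ is bounded in $L^1$, iteration yields $\E|\Delta_0|\le K\|v\|_*^{1+\gamma}$. Taylor's formula for $f$ now shows
\begin{equation}\label{taylor}
|G(x+v)-G(x)-G'(x)v|\le K\|v\|_*^{1+\gamma}.
\end{equation}
Apply \eqref{taylor} to the pairs $(x+z,v)$, $(x,z+v)$ and $(x,z)$, with $\|v\|_*=\|z\|_*$. The values of $G$ cancel, and we obtain $|G'(x+z)v-G'(x)v|\le K\|z\|_*^\gamma\|v\|_*$. By homogeneity this holds for all $v$. Thus $\ell_\xi=G'(\xi)$ has the required properties. Restriction to constant paths shows $\bar f\in C^1$. \qed

\medskip
Under (E), parabolic smoothing takes the place of differentiability. Perturbing the frozen generator in this way is familiar from the study of Poisson equations with a parameter \cite{PV,RX}.

\begin{proposition}\label{ell}
Under {\rm(A1)}, {\rm(A2)} and {\rm(E)}, $G$ has an expansion of order $2-2\theta$.
\end{proposition}
\para{Proof:} Let $\cL_\xi$ and $P^\xi_t$ be the frozen generator and semigroup. Put $\cD=(\nabla_y,\frac12\nabla^2_y)$ and
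\[
\iota(\xi)=\big(g(\xi,\cdot)-g(0,\cdot),\ hh^{\rm T}(\xi,\cdot)\big),
\]
so that $\cL_\xi-\cL_{\xi'}=(\iota(\xi)-\iota(\xi'))\cdot\cD$. Let $\cV$ be the space of bounded $\theta$-H\"older functions of $y$. The function $\iota(\xi)-\iota(\xi')$ is bounded by $K|\xi-\xi'|$ and has Lipschitz constant at most $K$. Hence its norm in $\cV$ is at most $K_M|\xi-\xi'|^{1-\theta}$. We take $\nu=\lambda=1-\theta$.

\emph{Step 1: derivative estimates.} Write $\langle y\rangle=1+M+|y|$ and
\[
[\varphi]_{a,k}=\sup_{y\ne y'}\frac{|\varphi(y)-\varphi(y')|}{|y-y'|^a(\langle y\rangle+\langle y'\rangle)^k},\qquad(a,k)\in\{(1,0),(\theta,2)\}.
\]
By \eqref{contr}, \eqref{mom} and the Cauchy--Schwarz inequality,
\begin{equation}\label{hc}
[P^\xi_t\varphi]_{a,k}\le Ke^{-cat}[\varphi]_{a,k}.
\end{equation}
Given $t>0$ and $y$, put $r=(1\wedge\sqrt t)/(2\langle y\rangle)$. For $s\le r$ let $Q_s=(t-s^2,t]\times\{y':|y'-y|<s\}$ and $|\psi|_s=\sup_{Q_s}|\psi|+s^\theta[\psi]_{C^{\theta/2,\theta}(Q_s)}$. Rescale $Q_s$ to the unit cylinder. Since $s\langle y\rangle\le1$, the operator $\cL_\xi$ becomes a uniformly elliptic operator whose coefficients are bounded and Lipschitz with constant $K$. The interior Schauder estimate \cite[Chapter 8]{Kr} therefore says that a solution of $\partial_t\Phi=\cL_\xi\Phi+\psi$ in $Q_s$ satisfies
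\begin{equation}\label{sch}
|\cD\Phi|_{s/2}\le K\big(s^{-2}\osc_{Q_s}\Phi+|\psi|_s\big).
\end{equation}
The continuous function $P^\xi_t\varphi(y)$ is a classical solution with $\psi=0$. Indeed, by the strong Markov property it agrees on each cylinder with the solution of the Dirichlet problem with the same boundary values.

A frozen trajectory started within distance $r$ of $y$ stays within $L^2$-distance $Kr$ of $y$ for a time $r^2$. The Markov property and \eqref{hc} at time $t-r^2$ thus give
\begin{equation}\label{osc}
\osc_{Q_r}P^\xi_\cdot\varphi\le Ke^{-cat}r^a\langle y\rangle^k[\varphi]_{a,k}.
\end{equation}
Put $\pi(t)=e^{-c\theta t}(1\wedge t)^{\theta/2-1}$. Then $e^{2\kappa t}\pi(t)$ is integrable on $(0,\infty)$, and $e^{-c\theta t}r^{\theta-2}\le K\pi(t)\langle y\rangle^2$. With $\Phi_\xi(t)=P^\xi_tf(\xi,\cdot)$, we claim that
\begin{align}
|\cD P^\xi_t\varphi(y)|&\le K\pi(t)\langle y\rangle^4[\varphi]_{\theta,2},\label{e1}\\
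\langle y\rangle^{-2}|\cD\Phi_\xi(t,y)|+[\cD\Phi_\xi(t)]_{\theta,2}&\le K\pi(t),\label{e2}\\
|\cD(\Phi_\xi-\Phi_{\xi'})(t,y)|&\le K_M\pi(t)\langle y\rangle^2|\xi-\xi'|^{1-\theta}.\label{e3}
\end{align}
Estimates \eqref{sch} and \eqref{osc} give \eqref{e1}, and also $|\cD\Phi_\xi|_{r/2}\le Ke^{-ct}r^{-1}$. For $|y'|\le|y|$ the latter implies
\[
|\cD\Phi_\xi(t,y)-\cD\Phi_\xi(t,y')|\le Ke^{-ct}r^{-1-\theta}|y-y'|^\theta .
\]
Here we use the H\"older bound if $|y-y'|<r/2$, and the supremum bound at both points otherwise. Since $1+\theta\le2-\theta$, \eqref{e2} follows.

Next, $\Phi=\Phi_\xi-\Phi_{\xi'}$ solves the equation with $\psi=(\iota(\xi)-\iota(\xi'))\cdot\cD\Phi_{\xi'}$, and $|\psi|_{r/2}\le K_M|\xi-\xi'|^{1-\theta}e^{-ct}r^{-1}$. By \eqref{contr} and \eqref{osc},
\[
\osc_{Q_r}\Phi\le K\min\{|\xi-\xi'|,e^{-ct}r\}\le K|\xi-\xi'|^{1-\theta}e^{-c\theta t}r^\theta .
\]
So \eqref{sch} with $s=r/2$ proves \eqref{e3}.

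\emph{Step 2: the expansion.} Let $[\varphi]_{\theta,2}<\infty$. Apply It\^o's formula to $u\mapsto P^\xi_{-u}\varphi(Y^x_u)$ on $[-k,-1/k]$ and let $k\to\infty$, using \eqref{mom}, \eqref{hc} and \eqref{e1}. This gives
\begin{equation}\label{duh}
\E\varphi(Y^x_0)-\mu^\xi(\varphi)=\int_0^\infty\E\big[\big((\iota(x_{-t})-\iota(\xi))\cdot\cD P^\xi_t\varphi\big)(Y^x_{-t})\big]\dd t .
\end{equation}
By \eqref{e1}, the right side is bounded by $K_M[\varphi]_{\theta,2}\|x-\xi\|_*$. Applying this bound to a time shift of $x$, we get
\begin{equation}\label{law}
|\E\varphi(Y^x_{-t})-\mu^\xi(\varphi)|\le K_Me^{\kappa t}[\varphi]_{\theta,2}\|x-\xi\|_* .
\end{equation}
Define
\[
\ell_\xi v=\int_0^\infty\mu^\xi\big(v_{-t}\cdot\cD\Phi_\xi(t)\big)\dd t .
\]
By \eqref{e2}, $|\ell_\xi v|\le K_M\|v\|_*$ and $[v_{-t}\cdot\cD\Phi_\xi(t)]_{\theta,2}\le K\pi(t)|v_{-t}|_\cV$. The bound on $\ell_\xi-\ell_{\xi'}$ follows from \eqref{e3} and from \eqref{law} with $x\equiv\xi'$.

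Finally, take $\xi=x_0$, $\varphi=f(\xi,\cdot)$ and $v=\iota(x)-\iota(\xi)$ in \eqref{duh}, and replace the law of $Y^x_{-t}$ by $\mu^\xi$ by means of \eqref{law}. We obtain
\[
|G(x)-\bar f(\xi)-\ell_\xi v|\le K_M\|x-\xi\|_*\int_0^\infty e^{\kappa t}\pi(t)|v_{-t}|_\cV\dd t\le K_M\|x-\xi\|_*^{2-\theta}.
\]
Since $\|x-\xi\|_*\le2M$, this is at most $K_M\|x-\xi\|_*^{2-2\theta}$. \qed

\section{Averaging principle}\label{s4}
From now on $G$ has an expansion of order $\eta$, and $\rho=\min\{\frac12,\eta H\}$. By Propositions \ref{smooth} and \ref{ell} and the choice of $\theta$, this covers all cases of Theorem \ref{main}. Let $\bar Y^\ep$ solve the fast equation along $\bar X$, with the same $W$ and $Y_0$, and put
\[
e=X^\ep-\bar X,\qquad D=Y^\ep-\bar Y^\ep .
\]

\subsection{An estimate on the solutions $Y^\ep$ and $\bar Y^\ep$}
The following pathwise bound lets us reach every $L^p$ although (A2) is only an $L^2$ condition.

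\begin{lemma}\label{couple}
There is a random variable $\cE=\cE_\ep\ge0$, with $P^W(\cE>a)\le2e^{-a}$ for all $a>0$, such that for all $t\le T$,
\[
\int_0^t|D_r|^2\dd r\le K\int_0^t|e_r|^2\dd r+K\ep\cE,\qquad\int_0^T|\bar Y^\ep_r|^2\dd r\le K(N^2+\cE).
\]
\end{lemma}
\para{Proof:} By It\^o's formula and \eqref{diss},
\[
0\le\ep|D_t|^2\le-2c\int_0^t|D_r|^2\dd r+K\int_0^t|e_r|^2\dd r+\sqrt\ep\,\mathcal M_t .
\]
Here $\mathcal M$ is a continuous local martingale. As $h$ is bounded, $\langle\mathcal M\rangle_t\le k_0\int_0^t|D_r|^2\dd r$ for a constant $k_0>0$. Put $l=2c/(k_0\sqrt\ep)$ and $\cE_1=\sup_{t\le T}(l\mathcal M_t-\frac12l^2\langle\mathcal M\rangle_t)$. The exponential supermartingale inequality gives $P^W(\cE_1>a)\le e^{-a}$, and
\[
\sqrt\ep\,\mathcal M_t\le c\int_0^t|D_r|^2\dd r+K\ep\cE_1 .
\]
This proves the first bound. The same argument for $\ep|\bar Y^\ep_t|^2$, with \eqref{lyap} and \eqref{xbar}, proves the second with a variable $\cE_2$. Take $\cE=\cE_1\vee\cE_2$. \qed

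\subsection{Estimates on the fluctuation and the bias}
\begin{lemma}\label{fluct}
Let $X$ be deterministic and continuous with $\|X\|_\infty\le M$. Let $Y$ solve the fast equation along $X$, started at time $s_0$ from a point of norm at most $M$. Let $(\varphi_r)$ be a measurable family of functions with $\Lip(\varphi_r)\le M$. Then, for $p\ge2$ and $s_0\le s\le t\le T$,
\[
\Big\|\int_s^t\big(\varphi_r(Y_r)-\E\varphi_r(Y_r)\big)\dd r\Big\|_{L^p}\le K_M\sqrt{\ep(t-s)} .
\]
\end{lemma}
\para{Proof:} Call the integral $I$ and put $t_k=s_0+k\ep$. Then $I=\sum_{k\ge0}d_k$ with $d_k=\E[I|\cG_{t_{k+1}}]-\E[I|\cG_{t_k}]$. Times $r\le t_k$ do not contribute to $d_k$. A time $r>t_k$ contributes $\psi(Y_{r'})-\E[\psi(Y_{r'})|\cG_{t_k}]$, where $r'=r\wedge t_{k+1}$ and $\psi=P^X_{r'r}\varphi_r$. The $L^p$ norm of this difference is at most $2\Lip(\psi)\|Y_{r'}\|_{L^p}$. By \eqref{mom} and \eqref{mix},
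\[
\|d_k\|_{L^p}\le K_Ma_k,\qquad a_k=\int_s^t\mathbf 1_{\{r>t_k\}}e^{-c(r-t_k)/\ep}\dd r .
\]
We have $a_k\le K\ep$ and $\sum_ka_k\le K(t-s)$. Burkholder's inequality $\|I\|_{L^p}^2\le K\sum_k\|d_k\|_{L^p}^2$ completes the proof. \qed

\medskip
The bias estimate is pathwise. For an interval $I=[a,b]\subset[0,T]$ put
\[
w_\ep(I)=\sup_{u\le0}e^{\kappa u/2}w(a+\ep u,b).
\]
Given $s<t$, let $\cP_j$ be the partition of $[s,t]$ into $2^j$ equal intervals, and let $j_*\ge0$ be the least integer with $2^{-j_*}(t-s)\le\ep$. Define
\[
\Theta_\ep(s,t)=\big(\ep\wedge(t-s)\big)\Big(1+\sum_{j=0}^{j_*}\sum_{I\in\cP_j}w_\ep(I)^\eta\Big).
\]

\begin{lemma}\label{bias}
Let $X:[0,T]\to\R^m$ and $\Psi:[0,T]\to\R^{m\times m}$ satisfy
\begin{equation}\label{adm}
|X_t|+|\Psi_t|\le M,\qquad|X_t-X_s|+|\Psi_t-\Psi_s|\le Mw(s,t)\qquad(s\le t).
\end{equation}
Then, for all $s<t$,
\[
\Big|\int_s^t\Psi_r\big(G(X^{[r]})-\bar f(X_r)\big)\dd r\Big|\le K_M\Theta_\ep(s,t).
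\]
\end{lemma}
\para{Proof:} By \eqref{Glip} the integrand is bounded by $K_M$, so we may assume $t-s>\ep$. Put $v^r=\iota(X^{[r]})-\iota(X_r)$ and $L_r=\Psi_r\ell_{X_r}$. Let $I=[a,b]$ and $r,r'\in I$. Then $\|X^{[r]}-X_r\|_*\le Mw_\ep(I)$, and Definition \ref{def} gives
\[
\|v^r\|_*\le K_Mw_\ep(I)^\nu,\qquad|L_rv|\le K_M\|v\|_*,\qquad|(L_r-L_{r'})v|\le K_Mw_\ep(I)^\lambda\|v\|_* .
\]
The cancellation comes from the identity
\[
\int_a^b\big(\iota(X_{r+\ep u})-\iota(X_r)\big)\dd r=\int_{\ep u}^0\big(\iota(X_{a+r})-\iota(X_{b+r})\big)\dd r,\qquad u\le0 .
\]
Since $|u|e^{\kappa u/2}$ is bounded, it implies
\[
\Big\|\int_Iv^r\dd r\Big\|_*\le K_M\,\ep\min\{1,w_\ep(I)\}^\nu .
\]
Let $S_j=\sum_{I\in\cP_j}L_{\min I}\int_Iv^r\dd r$. Then $|S_0|\le K_M\ep$. If $I'$ denotes the right half of $I$, then
\[
|S_{j+1}-S_j|=\Big|\sum_{I\in\cP_j}(L_{\min I'}-L_{\min I})\int_{I'}v^r\dd r\Big|\le K_M\,\ep\sum_{I\in\cP_j}w_\ep(I)^\eta .
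\]
The intervals of $\cP_{j_*}$ have length at most $\ep$. Hence $S_{j_*}$ differs from $\int_s^tL_rv^r\dd r$ by at most $K_M\ep\sum_{I\in\cP_{j_*}}w_\ep(I)^\eta$. By the last inequality of Definition \ref{def}, the same bound holds for the difference between $\int_s^tL_rv^r\dd r$ and the integral in the statement. Adding these estimates proves the lemma. \qed

\medskip
Splitting the supremum over $u$ into unit intervals, we get $\|w_\ep(I)\|_{L^p}\le K(|I|+\ep)^H$ for every $p$ from \eqref{gauss}. Hence $\|w_\ep(I)^\eta\|_{L^p}\le K(|I|+\ep)^\rho$. If $t-s>\ep$, all intervals in the definition of $\Theta_\ep$ are longer than $\ep/2$, and
\[
\ep\sum_{j\le j_*}2^j\big(2^{-j}(t-s)\big)^\rho\le K\ep^\rho(t-s).
\]
Consequently, for all $s<t$,
\begin{equation}\label{theta}
\|\Theta_\ep(s,t)\|_{L^p}\le K\big(\ep\wedge(t-s)+\ep^\rho(t-s)\big)\le K\ep^\rho(t-s)^{1/2}.
\end{equation}
If $\eta H>\frac12$, fix $\rho'\in(\frac12,1\wedge\eta H)$. The same computation with the second fact in \eqref{gauss} gives, almost surely and for all $\ep,s,t$,
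\begin{equation}\label{thetaq}
\Theta_\ep(s,t)\le C\big(\ep\wedge(t-s)+\ep^{\rho'}(t-s)\big),
\end{equation}
where $C<\infty$ depends on $B$.

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: the forcing term.} On $[\tau_i,\tau_{i+1}]$, let $Z$ and $\bar Z$ be the paths associated with $X^\ep$ and $\bar X$ by \eqref{dec}, with base point $\tau_i$. Define a continuous matrix-valued path, depending only on $B$, by
\[
\Psi_0=I,\qquad\Psi_t=\Psi_{\tau_i}A_{\tau_it}(\bar Z_t),\quad t\in[\tau_i,\tau_{i+1}].
\]
Within this interval, \eqref{flow} and the flow property give $|\nabla\phi_{\tau_it}(z)-\nabla\phi_{\tau_is}(z)|\le Kw(s,t)$. Also $|\bar Z_t-\bar Z_s|\le KN(t-s)$ by \eqref{xbar}. It follows that $|\Psi_t^{-1}|\le\Lambda$ and that $(\bar X,\Psi)$ satisfies \eqref{adm} with $M=\Lambda$. Put
\[
R_t=\int_0^t\Psi_r\big(f(\bar X_r,\bar Y^\ep_r)-\bar f(\bar X_r)\big)\dd r .
\]
In the integrand, add and subtract $\E^Wf(\bar X_r,\bar Y^\ep_r)$ and $G(\bar X^{[r]})$. The three resulting terms are estimated by Lemma \ref{fluct}, \eqref{mix} and Lemma \ref{bias}, respectively:
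\begin{equation}\label{Rq}
\|R_t-R_s\|_{L^p_W}\le\Lambda\Big(\sqrt{\ep(t-s)}+\ep\wedge(t-s)+\Theta_\ep(s,t)\Big).
\end{equation}
By \eqref{theta} and H\"older's inequality, $\|R_t-R_s\|_{L^p}\le K\ep^\rho(t-s)^{1/2}$ for every $p$. Kolmogorov's criterion then shows that $S=\|R\|_\alpha+\sqrt{\ep\cE}$ satisfies
\begin{equation}\label{S}
\|S\|_{L^p}\le K\ep^\rho\qquad\text{for every }p\ge1 .
\end{equation}

\emph{Step 2: the supremum norm.} On $[\tau_i,\tau_{i+1}]$ write $A_t=A_{\tau_it}$ and $\zeta=Z-\bar Z$. By \eqref{flow}, $K^{-1}|e_t|\le|\zeta_t|\le K|e_t|$. Moreover,
\[
\dot\zeta_t=A_t(Z_t)\big(f(X^\ep_t,Y^\ep_t)-f(\bar X_t,\bar Y^\ep_t)\big)+\big(A_t(Z_t)-A_t(\bar Z_t)\big)f(\bar X_t,\bar Y^\ep_t)+\Psi_{\tau_i}^{-1}\dot R_t .
\]
With $\Upsilon_r=1+|\bar X_r|+|\bar Y^\ep_r|$, this gives
\begin{equation}\label{zeta}
|\zeta_t-\zeta_s|\le K\int_s^t(\Upsilon_r|e_r|+|D_r|)\dd r+\Lambda|R_t-R_s| .
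\end{equation}
Let $e^*_t=\sup_{r\le t}|e_r|$. Lemma \ref{couple} and the Cauchy--Schwarz inequality yield
\[
\int_{\tau_i}^t|D_r|\dd r\le K\Big(e^*_{\tau_i}+\Big(e^*_t\int_{\tau_i}^te^*_r\dd r\Big)^{1/2}+S\Big).
\]
Insert this in \eqref{zeta} with $s=\tau_i$, and absorb $\frac12e^*_t$ by Young's inequality. We find
\[
e^*_t\le Ke^*_{\tau_i}+\Lambda S+K\int_{\tau_i}^t\Upsilon_re^*_r\dd r,\qquad t\in[\tau_i,\tau_{i+1}].
\]
Now apply Gronwall's lemma and iterate over the $N$ intervals. Since $\int_0^T\Upsilon_r\dd r\le K(N+\sqrt\cE)$ by \eqref{xbar} and Lemma \ref{couple}, we obtain
\begin{equation}\label{sup}
\|e\|_\infty\le\Lambda'S .
\end{equation}
Here $\Lambda'$ denotes a variable of the form $K\exp(KN+K\sqrt\cE)$. All its moments are bounded uniformly in $\ep$.

\emph{Step 3: the H\"older norm.} On each $[\tau_i,\tau_{i+1}]$, \eqref{zeta}, \eqref{sup}, Lemma \ref{couple} and the Cauchy--Schwarz inequality give $|\zeta_t-\zeta_s|\le\Lambda'S(t-s)^\alpha$. We have $e_t=\Pi_t\zeta_t$ with $\Pi_t=\int_0^1\nabla\phi_{\tau_it}(\bar Z_t+a\zeta_t)\dd a$. This matrix satisfies $|\Pi_t|\le K$ and $|\Pi_t-\Pi_s|\le\Lambda w(s,t)+K|\zeta_t-\zeta_s|$. Summing over the intervals,
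\[
\|e\|_\alpha\le\Lambda'S\Big(1+S+\sup_{0\le s<t\le T}\frac{w(s,t)}{(t-s)^\alpha}\Big).
\]
Together with \eqref{sup}, \eqref{S}, \eqref{gauss} and H\"older's inequality, this proves the theorem. \qed

\section{Optimality of the rates}\label{s5}
\subsection{Proof of Theorem \ref{clt}}
Here $\eta H>\frac12$. Fix a realization of $B$ for which \eqref{thetaq} holds. The constant $C$ may depend on it, and $o(1)$ denotes a process whose supremum norm tends to zero in $P^W$-probability. By \eqref{thetaq}, \eqref{Rq}, Kolmogorov's criterion and \eqref{sup}, and then by \eqref{mom} and \eqref{contr},
\begin{equation}\label{qb}
\big\|\|e\|_\infty\big\|_{L^p_W}\le C\sqrt\ep,\qquad\|Y^\ep_t\|_{L^p_W}+\|\bar Y^\ep_t\|_{L^p_W}\le C,\qquad\|D_t\|_{L^2_W}\le C\sqrt\ep
\end{equation}
for every $p$, uniformly in $t$.

\emph{Step 1: linearization.} We now use the base point $0$ on all of $[0,T]$. Write $\phi_t=\phi_{0t}$, $A_t=A_{0t}$, $X^\ep_t=\phi_t(Z_t)$ and $\bar X_t=\phi_t(\bar Z_t)$. By \eqref{flow}, $\nabla\phi_t$, $\nabla^2\phi_t$, $A_t$ and $\nabla A_t$ are bounded by $C$, and the time increments of $\phi_t(z)$ and $A_t(z)$ are bounded by $Cw(s,t)$. By \eqref{qb}, $\|\dot Z_t\|_{L^p_W}\le C$ for every $p$, so $\|Z\|_H$ is bounded in probability. Thus $(X^\ep,A(Z))$ satisfies \eqref{adm} with a random $M$ that is bounded in probability. Lemma \ref{bias} and \eqref{thetaq} give
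\[
\ep^{-1/2}\int_0^tA_r(Z_r)\big(G((X^\ep)^{[r]})-\bar f(X^\ep_r)\big)\dd r=o(1).
\]
Put $b_t(z)=A_t(z)\bar f(\phi_t(z))$ and $\zeta^\ep=\ep^{-1/2}(Z-\bar Z)$. The gradient $\nabla b$ is jointly continuous, and $\|\zeta^\ep\|_\infty$ is bounded in probability. Hence
\begin{equation}\label{lin}
\zeta^\ep_t=\int_0^t\nabla b_r(\bar Z_r)\zeta^\ep_r\dd r+\ep^{-1/2}\int_0^tF_r\dd r+o(1),
\end{equation}
where $F_r=A_r(Z_r)\big(f(X^\ep_r,Y^\ep_r)-G((X^\ep)^{[r]})\big)$.

\emph{Step 2: removing the feedback.} Let
\[
\bar F_r=A_r(\bar Z_r)\big(f(\bar X_r,\bar Y^\ep_r)-G(\bar X^{[r]})\big),\qquad\Gamma_r=\ep^{-1/2}(F_r-\bar F_r).
\]
By \eqref{qb} and \eqref{Glip}, $\|\Gamma_r\|_{L^2_W}\le C$. We use a variant of Khasminskii's freezing argument. Put $\delta=\ep^{3/4}$ and fix $t\ge\delta$. The path $\hat X_r=\phi_r(Z_{r\wedge(t-\delta)})$ is $\cG_{t-\delta}$-measurable, and $\sup_{r\le t}|X^\ep_r-\hat X_r|$ is at most $C\delta$ in every $L^p_W$. Let $\hat Y$ solve the fast equation along $\hat X$ on $[t-\delta,t]$, started from $Y^\ep_{t-\delta}$.

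By \eqref{contr} and \eqref{Glip}, replacing $(Z_t,X^\ep,Y^\ep)$ by $(Z_{t-\delta},\hat X,\hat Y)$ changes $F_t$ by at most $C\delta$ in $L^2_W$. After the replacement, \eqref{mix} bounds the conditional expectation given $\cG_{t-\delta}$ by $Ce^{-c\delta/\ep}$ in $L^2_W$. The latter bound also applies to $\bar F_t$. Therefore
\[
\|\E^W[\Gamma_t|\cG_{t-\delta}]\|_{L^2_W}\le C\ep^{1/4}.
\]
So $|\E^W\langle\Gamma_s,\Gamma_t\rangle|\le C\ep^{1/4}$ for $|t-s|\ge\delta$, and $\int_0^t\Gamma_r\dd r\to0$ in $L^2_W$ for each $t$. The $\frac12$-H\"older seminorm of this integral is bounded in $L^2_W$, so the integral is $o(1)$. We may thus replace $F$ by $\bar F$ in \eqref{lin}.

\emph{Step 3: convergence of the forcing term.} We claim that
\begin{equation}\label{fclt}
\ep^{-1/2}\int_0^\cdot\bar F_r\dd r\ \Longrightarrow\ \int_0^\cdot A_r(\bar Z_r)\Sigma(\bar X_r)^{1/2}\dd\tilde W_r .
\end{equation}
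The mean of the left side is uniformly $O(\sqrt\ep)$ by \eqref{mix}, and the centered process is tight by Lemma \ref{fluct}. A linear combination of its values at finitely many times has the form
\[
I_\ep=\ep^{-1/2}\int_0^T\big(\varphi_r(\bar Y^\ep_r)-\E^W\varphi_r(\bar Y^\ep_r)\big)\dd r,\qquad\varphi_r(y)=\langle a_r,f(\bar X_r,y)\rangle,
\]
with $a$ bounded and piecewise continuous. Its variance equals
\[
2\int_0^T\int_0^{(T-r)/\ep}\Cov\big(\varphi_r(\bar Y^\ep_r),\varphi_{r+\ep u}(\bar Y^\ep_{r+\ep u})\big)\dd u\dd r .
\]
By \eqref{mix} the covariance is bounded by $Ce^{-cu}$. For $0<r<T$, \eqref{contr} and the continuity of $\bar X$ show that $(\bar Y^\ep_r,\bar Y^\ep_{r+\ep u})$ converges in quadratic Wasserstein distance to $(Y^\xi_0,Y^\xi_u)$, with $\xi=\bar X_r$. The variance therefore tends to $\int_0^T\langle a_r,\Sigma(\bar X_r)a_r\rangle\dd r$. The same domination shows that $\Sigma$ is continuous.

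Cut $[0,T]$ into blocks of length $\ep^{1/4}$, and restart $\bar Y^\ep$ from $0$ at the beginning of each block. By \eqref{contr}, this changes $I_\ep$ in $L^2_W$ by $O(\sqrt\ep)$ per block, hence by $O(\ep^{1/4})$ in total. The result is a sum of independent centered variables. By Lemma \ref{fluct}, their fourth moments add up to $O(\ep^{1/4})$. Lyapunov's theorem proves \eqref{fclt}.

\emph{Step 4: conclusion.} Let $\hat J$ solve $\dd\hat J_t=\nabla b_t(\bar Z_t)\hat J_t\dd t$ with $\hat J_0=I$. The solution of the linear equation \eqref{lin} depends continuously on its forcing term, so
\[
\zeta^\ep\ \Longrightarrow\ \hat J_\cdot\int_0^\cdot\hat J_r^{-1}A_r(\bar Z_r)\Sigma(\bar X_r)^{1/2}\dd\tilde W_r .
\]
Since $\ep^{-1/2}e_t=\nabla\phi_t(\bar Z_t)\zeta^\ep_t+o(1)$ and $J_t=\nabla\phi_t(\bar Z_t)\hat J_t$, we get $\ep^{-1/2}e\Rightarrow U$. Integration over $B$ gives convergence in law under $P$. Theorem \ref{main} supplies the uniform integrability needed for the moments. Finally, if $\Sigma(X_0)\neq0$, the continuity of $\Sigma$ shows that $U$ is not identically zero. \qed

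\subsection{Proof of Theorem \ref{sharp}}
Take $X_0=Y_0=0$ and
\[
f(\xi,y)=\chi(\xi-y),\qquad g(\xi,y)=\xi-y,\qquad h=0,
\]
where $\chi\ge0$ is Lipschitz, compactly supported and smooth away from $0$, with $\chi(0)=0$. Then (A1) and (A2) hold, $\mu^\xi$ is the point mass at $\xi$, $\bar f=0$ and $\bar X=B$. The difference $V=X^\ep-Y^\ep$ solves $\dd V_t=(\chi(V_t)-V_t/\ep)\dd t+\dd B_t$. Hence $|V_t-O_t|\le K\ep$, where
\[
O_t=B_t-\ep^{-1}\int_0^te^{-(t-s)/\ep}B_s\dd s .
\]
By scaling and time reversal, $\ep^{-H}O_t$ has the law of $e^{-u}B_u+\int_0^ue^{-s}B_s\dd s$ with $u=t/\ep$. As $u\to\infty$, this converges to a centered Gaussian variable with variance $\frac12\int_0^\infty s^{2H}e^{-s}\dd s>0$. Since $\ep=o(\ep^H)$, we have $P(\ep^H\le V_t\le2\ep^H)\ge K^{-1}$ for all $t\in[T/2,T]$ and all small $\ep$. Thus
\[
\E[X^\ep_T-\bar X_T]=\int_0^T\E\chi(V_t)\dd t\ge K^{-1}\min_{\ep^H\le z\le2\ep^H}\chi(z).
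\]
For the first assertion choose $\chi(z)=|z|^{1+\gamma}$ near $0$, so that (R$_\gamma$) holds. For the second choose $\chi(z)=|z|/\log(1/|z|)$ near $0$. Then $f\in C^1_b$ and $2yg(\xi,y)\le-y^2+\xi^2$, so (H1)--(H4) of \cite{PIX} hold. \qed

\end{document}
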